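\documentclass[11pt]{article}

\usepackage{amssymb,amsmath}
\usepackage{eucal}

\newcommand{\ring}[1]{{\mathsf{#1}}}
\newcommand{\im}{{\mathrm i}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fL}{\mathfrak L}
\newcommand{\PA}{\mathcal P_{\mathcal A}}
\newcommand{\PB}{\mathcal P_{\mathcal B}}
\newcommand{\Jmin}{\mathcal J_{\mathrm{min}}}
\newcommand{\SP}[1]{\langle #1 \rangle}
\newcommand{\SPA}[1]{\langle #1 \rangle_{\scriptscriptstyle\mathcal A}}
\newcommand{\SPB}[1]{\langle #1 \rangle_{\scriptscriptstyle\mathcal B}}
\newcommand{\ASP}[1]{{}_{\scriptscriptstyle\mathcal A}\langle #1 \rangle}
\newcommand{\BSP}[1]{{}_{\scriptscriptstyle\mathcal B}\langle #1 \rangle}
\newcommand{\PhiX}{\Phi_{\mathfrak X}}
\newcommand{\PhiccX}{\Phi_{\overline{\mathfrak X}}}

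\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{proof}{\par\noindent{\sc Proof:}}{\hspace*{\fill}$\square$\par\medskip}
\numberwithin{equation}{section}

\title{Closed $^*$-Ideals and Formal Morita Equivalence\\ without Tensor Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bursztyn and Waldmann proved that formally Morita equivalent idempotent
$^*$-algebras over $\ring C=\ring R(\im)$, where $\ring R$ is an ordered
ring, have isomorphic lattices of closed $^*$-ideals. We derive this
theorem directly from the axioms of an equivalence bimodule. The proof
rests on two one-line identities and uses neither tensor products nor the
equivalence of representation categories. It also shows that idempotency
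and the positivity conditions \textbf{P} and \textbf{Q} can be deleted
from the hypotheses. We add a direct proof of their characterization of
strong Morita equivalence of $C^*$-algebras by Pedersen ideals.
\end{abstract}

\tableofcontents

\section{Introduction}

The observable algebras of deformation quantization have no $C^*$-norm,
but their ground ring $\mathbb C[[\lambda]]$ is the complexification of an
ordered ring. This is enough to speak of positive functionals and of
$^*$-representations on pre-Hilbert spaces \cite{BoWa}. For $^*$-algebras
over such rings, Bursztyn and Waldmann developed Rieffel induction and
formal Morita equivalence in \cite{BWind}. In \cite{BWideals} they called a
$^*$-ideal \emph{closed} if it is the kernel of a $^*$-representation, and
proved that an equivalence bimodule $\fX$ between idempotent $^*$-algebras
induces an isomorphism $\PhiX$ of their lattices of closed $^*$-ideals
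\cite[Thm.~5.4]{BWideals}. This is the algebraic form of the Rieffel
correspondence. Our aim is to simplify its proof.

The original argument runs through representation theory. From a
$^*$-representation $\pi$ on $\fH$ one constructs the induced
representation on a quotient of $\fX\otimes_{\cA}\fH$, which requires the
positivity condition \textbf{P}, and computes its kernel. Idempotency is
used to make $\pi$ strongly non-degenerate without changing its kernel.
Finally one invokes \cite[Lem.~5.7]{BWind}, by which inducing there and
back gives a representation unitarily equivalent to $\pi$. Jansen and
Waldmann \cite{JW} later placed the theorem in a covariant setting, as an
action of the strong Picard groupoid. That approach is built on tensor
products of completely positive inner products \cite{BWcp}. We do not
treat the covariant extension here.

Since only kernels matter, these constructions can be avoided. First, each
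single vector of $\fH$ gives a semi-definite scalar product on $\fX$
itself, and the resulting representations have joint kernel
$\PhiX(\ker\pi)$. Second, transporting $\ker\pi$ there and back gives the
set of all $a$ with $\pi(\cA a\cA)=0$, and this is $\ker\pi$ because
$T^*TT^*=0$ forces $T=0$ on a pre-Hilbert space. These two steps are the
whole proof. They rely on no outside result, and they need neither
idempotency nor the conditions \textbf{P} and \textbf{Q}.

Both steps have precedents. Composing an algebra-valued inner product with
a positive functional is the localization familiar from Rieffel's theory
\cite{Rief}. That ordinary positivity suffices for inducing direct sums of
cyclic representations appears in \cite[Sect.~3.2]{CS}, and vector
functionals are used to describe kernels in \cite[Lem.~4.5]{BWideals}. The
identity behind the second step is that of \cite[Lem.~5.2]{BWideals}, where
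it is applied to algebras with approximate identities. Arguments of this
kind are classical for prime ideals in Morita contexts \cite{Ami,NW}, and
one is used for primitive ideals of Banach algebras in
\cite[Sect.~3]{CZ}. What we contribute is the observation that the two
steps together prove the full theorem, under weaker hypotheses.

Section~\ref{PrelimSec} contains the definitions and one elementary lemma.
The main result is Theorem~\ref{MainTheo} in Section~\ref{MoritaSec}.
Section~\ref{CstarSec}, which is not needed for it, deals with
$C^*$-algebras. There we reprove the other principal result of
\cite{BWideals} without appealing to Ara's theorem \cite{Ara}, from which
it was originally deduced.

\section{Preliminaries}
\label{PrelimSec}

We use the conventions of \cite{BWideals}. Let $\ring R$ be a commutative
ordered ring with $1\ne0$ and let $\ring C=\ring R(\im)$ with $\im^2=-1$.
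Products of positive elements are positive, and $\cc zz>0$ for
$0\ne z\in\ring C$. All $^*$-algebras are over $\ring C$ and need not have
a unit. All modules carry a compatible $\ring C$-module structure.
Products and inner products of \emph{sets} always denote $\ring C$-linear
spans. A $^*$-algebra $\cA$ is \emph{idempotent} if $\cA\cA=\cA$, and
\emph{non-degenerate} if each of $a\cA=0$ and $\cA a=0$ implies $a=0$.

A Hermitian product $(\cdot,\cdot)$ on a $\ring C$-module, linear in the
second argument, is \emph{semi-definite} if $(v,v)\ge0$ for all $v$. The
module is a \emph{pre-Hilbert space} if moreover $(v,v)=0$ only for $v=0$.
A \emph{$^*$-representation} is a $^*$-homomorphism into the adjointable
operators on a pre-Hilbert space. Such operators satisfy
\begin{equation}
\label{TstarT}
    T^*T=0 \quad\Longrightarrow\quad T=0,
\end{equation}
because $\SP{T\phi,T\phi}=\SP{\phi,T^*T\phi}$. A linear functional
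$\omega:\cA\to\ring C$ is \emph{positive} if $\omega(a^*a)\ge0$ for all
$a$. The set $\cA^+$ consists of the Hermitian elements on which every
positive functional is non-negative.

Let $\fL(\cA)$ be the set of \emph{closed} $^*$-ideals of $\cA$, that is,
of kernels of $^*$-representations. The kernel of an orthogonal direct sum
is the intersection of the kernels, so $\fL(\cA)$ is stable under
arbitrary intersections. It is therefore a complete lattice under
inclusion. Its least element is the \emph{minimal ideal} $\Jmin(\cA)$.

The next lemma is the usual passage to the quotient by null vectors, as in
\cite[Sect.~2]{BWind}.

\begin{lemma}
\label{NullLem}
Let $V$ be a left module over a $^*$-algebra $\cB$, with a semi-definite
Hermitian product such that $(bv,w)=(v,b^*w)$. Then
$\{b\in\cB \mid (v,bw)=0 \text{ for all } v,w\in V\}$ is a closed
$^*$-ideal.
\end{lemma}
\begin{proof}
Suppose $(v,v)=0$ and let $w\in V$. Put $z=(v,w)$, $t=(w,w)$ and
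$u=\cc zw-(t+1)v$. Then $0\le(u,u)=-(t+2)\cc zz$, so $z=0$. Hence the null
vectors form the $\cB$-submodule $V^\bot=\{v\mid (V,v)=0\}$, and
$V/V^\bot$ is a pre-Hilbert space. The action of $\cB$ on it is a
$^*$-representation with the stated kernel.
\end{proof}

Now let $\fX$ be a $(\cB$-$\cA)$-bimodule with a map
$\SPA{\cdot,\cdot}:\fX\times\fX\to\cA$, linear over $\ring C$ in the second
argument, and a map $\BSP{\cdot,\cdot}:\fX\times\fX\to\cB$, linear over
$\ring C$ in the first. Consider the following conditions, for all
$x,y,z\in\fX$, $a\in\cA$ and $b\in\cB$.
\begin{description}
\item[(E1)] $\SPA{x,y}^*=\SPA{y,x}$, \ $\SPA{x,ya}=\SPA{x,y}\,a$, \
            $\SPA{bx,y}=\SPA{x,b^*y}$.
\item[(E2)] $\BSP{x,y}^*=\BSP{y,x}$, \ $\BSP{bx,y}=b\,\BSP{x,y}$, \
            $\BSP{xa,y}=\BSP{x,ya^*}$.
\item[(E3)] $\BSP{x,y}\,z=x\,\SPA{y,z}$.
\item[(E4)] (Positivity) $\SPA{x,x}\in\cA^+$ and $\BSP{x,x}\in\cB^+$.
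\item[(E5)] (Fullness) $\SPA{\fX,\fX}=\cA$ and $\BSP{\fX,\fX}=\cB$.
\end{description}
These conditions are symmetric in $\cA$ and $\cB$. Indeed, they pass to the
conjugate $(\cA$-$\cB)$-bimodule $\cc\fX$, which has the conjugate scalar
multiplication and
\[
    a\,\cc x=\cc{xa^*},\qquad \cc x\,b=\cc{b^*x},\qquad
    \SPB{\cc x,\cc y}=\BSP{x,y},\qquad \ASP{\cc x,\cc y}=\SPA{x,y}.
\]

The bimodule has property \textbf{P} if
\begin{equation}
\label{PropP}
    \sum\nolimits_{i,j}\SP{\phi_i,\pi(\SPA{x_i,x_j})\phi_j}\ge0
\end{equation}
for every $^*$-representation $(\pi,\fH)$ of $\cA$ and all finite families
$x_i\in\fX$, $\phi_i\in\fH$. It has property \textbf{Q} if $\cc\fX$ has
property \textbf{P}. An \emph{equivalence bimodule} is one that satisfies
(E1)--(E5), \textbf{P} and \textbf{Q}. If one exists, $\cA$ and $\cB$ are
\emph{formally Morita equivalent}.

\section{Closed $^*$-Ideals of Morita Equivalent $^*$-Algebras}
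\label{MoritaSec}

In this section $\cA$ and $\cB$ are arbitrary $^*$-algebras and $\fX$
satisfies (E1)--(E5). For $^*$-ideals $\cI\subseteq\cA$ and
$\cJ\subseteq\cB$, the maps of \cite[Sect.~5]{BWideals} are
\begin{align*}
    \PhiX(\cI)&=\{b\in\cB\mid \SPA{x,by}\in\cI \text{ for all } x,y\in\fX\},\\
    \PhiccX(\cJ)&=\{a\in\cA\mid \BSP{xa,y}\in\cJ \text{ for all } x,y\in\fX\}.
\end{align*}
The second formula is the first one applied to $\cc\fX$. Both maps
preserve inclusions.

\begin{proposition}
\label{ClosedProp}
If $\cI\in\fL(\cA)$, then $\PhiX(\cI)\in\fL(\cB)$.
\end{proposition}
\begin{proof}
Write $\cI=\ker\pi$ with $\pi$ acting on $\fH$. For $\phi\in\fH$ the
functional $a\mapsto\SP{\phi,\pi(a)\phi}$ is positive. By (E1) and (E4),
\[
    (x,y)_\phi:=\SP{\phi,\pi(\SPA{x,y})\phi}
\]
is thus a product on $\fX$ as in Lemma~\ref{NullLem}. Hence
\[
    \cJ:=\{b\in\cB\mid (x,by)_\phi=0
    \text{ for all } x,y\in\fX,\ \phi\in\fH\}
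\]
is an intersection of closed $^*$-ideals, and so is closed. Clearly
$\PhiX(\cI)\subseteq\cJ$. Conversely, let $b\in\cJ$ and $x,y\in\fX$, and
put $a=\SPA{x,by}$. Since $\SPA{xa,by}=a^*a$, we have
\begin{equation}
\label{FirstId}
    \SP{\pi(a)\phi,\pi(a)\phi}=(xa,by)_\phi=0
\end{equation}
for all $\phi$. Thus $a\in\cI$, which shows $\PhiX(\cI)=\cJ$.
\end{proof}

\begin{proposition}
\label{InverseProp}
If $\cI\in\fL(\cA)$, then $\PhiccX(\PhiX(\cI))=\cI$.
\end{proposition}
\begin{proof}
By (E3) and (E1),
\begin{equation}
\label{SecondId}
    \SPA{x,\BSP{ya,z}\,w}=\SPA{x,y}\,a\,\SPA{z,w}
\end{equation}
for all $x,y,z,w\in\fX$ and $a\in\cA$. Fullness therefore gives
\begin{equation}
\label{Sandwich}
    \PhiccX(\PhiX(\cI))=\{a\in\cA\mid \cA a\cA\subseteq\cI\}.
\end{equation}
This set contains $\cI$. Conversely, let $a$ belong to it, write
$\cI=\ker\pi$ and put $T=\pi(a)$. Then $T^*TT^*=0$, so
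$(TT^*)^*(TT^*)=0$. Applying (\ref{TstarT}) twice, we get $TT^*=0$ and
then $T^*=0$. Hence $a\in\cI$.
\end{proof}

\begin{theorem}
\label{MainTheo}
Let $\cA$ and $\cB$ be $^*$-algebras over $\ring C$, and let $\fX$ be a
$(\cB$-$\cA)$-bimodule satisfying {\rm(E1)--(E5)}, for instance an
equivalence bimodule. Then $\PhiX:\fL(\cA)\to\fL(\cB)$ is an isomorphism
of complete lattices with inverse $\PhiccX$.
\end{theorem}
\begin{proof}
Apply the two propositions to $\fX$ and to $\cc\fX$. They show that
$\PhiX$ and $\PhiccX$ are mutually inverse maps between $\fL(\cA)$ and
$\fL(\cB)$. Both preserve inclusions, hence also all meets and joins.
\end{proof}

For idempotent algebras and an equivalence bimodule, this is
\cite[Thm.~5.4]{BWideals}. The statement on minimal ideals
\cite[Cor.~5.5]{BWideals} also holds without idempotency.

\begin{corollary}
In the situation of Theorem~\ref{MainTheo}, one has
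$\PhiX(\Jmin(\cA))=\Jmin(\cB)$. If $\cA$ and $\cB$ are non-degenerate, then
$\Jmin(\cA)=0$ if and only if $\Jmin(\cB)=0$.
\end{corollary}
\begin{proof}
A lattice isomorphism preserves least elements. The derivation of
(\ref{Sandwich}) did not use that the ideal is closed, so we may apply it
to $\cc\fX$ and the zero ideal. If $\Jmin(\cA)=0$, this gives
\[
    \Jmin(\cB)=\PhiX(0)\subseteq\PhiX(\PhiccX(0))
    =\{b\in\cB\mid\cB b\cB=0\}=0.
\]
The converse follows by symmetry.
\end{proof}

\begin{remark}
\rm Conditions (E1)--(E5) do not imply idempotency. Let
$\ring C=\mathbb C[[\lambda]]$, $\cA=\lambda\ring C$, $\cB=M_n(\cA)$ and
$\fX=\ring C^n$, with $\SPA{x,y}=\lambda x^*y$ and
$\BSP{x,y}=\lambda xy^*$. Positivity holds because $\lambda>0$ and the
elements $\lambda\SPA{x,x}$ and $\lambda\,\BSP{x,x}$ are sums of Hermitian
squares in $\cA$ and $\cB$, respectively. The other conditions are
immediate, and neither algebra is idempotent.

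On the other hand, (E4) cannot be omitted. Let $\cA=\mathbb C$, let
$\fX=\mathbb C^2$ carry a non-degenerate indefinite Hermitian form, and let
$\cB=M_2(\mathbb C)$ carry the corresponding involution. Define
$\BSP{\cdot,\cdot}$ by (E3). All conditions except (E4) hold. A non-zero
null vector $x$ gives $b=\BSP{x,x}\ne0$ with $b^*b=0$. Since $\cB$ is
simple, (\ref{TstarT}) shows that all its $^*$-representations vanish. So
$\fL(\cB)$ has one element, whereas $\fL(\cA)$ has two.
\end{remark}

\section{Formal Morita Equivalence and $C^*$-Algebras}
\label{CstarSec}

Let $\cA$ and $\cB$ now be $C^*$-algebras. They are \emph{strongly Morita
equivalent} if they admit an \emph{imprimitivity bimodule}. This is a
bimodule satisfying (E1)--(E4) which is a Hilbert module on both sides and
whose inner products span dense ideals. Besides functional calculus and
the continuity of the module operations, we use three standard facts.
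\begin{description}
\item[(F1)] The Pedersen ideal $\PA$ is a dense $^*$-ideal of $\cA$ that
lies in every dense two-sided ideal. It contains the $C^*$-subalgebra
generated by any finite subset of $\PA$ \cite[5.6.1, 5.6.2]{Ped}.
\item[(F2)] For elements $x_1,\dots,x_n$ of a Hilbert $\cA$-module, the
matrix $(\SPA{x_i,x_j})$ is positive in $M_n(\cA)$ \cite[Lem.~2.65]{RW}.
\item[(F3)] Let a bimodule over dense $^*$-subalgebras of $\cB$ and $\cA$
satisfy (E1)--(E3). Suppose that its inner products are positive in the
$C^*$-algebras, span dense ideals of them, and satisfy
\[
    \SPA{bx,bx}\le\|b\|^2\SPA{x,x},\qquad
    \BSP{xa,xa}\le\|a\|^2\,\BSP{x,x}.
\]
Then its Hausdorff completion is an imprimitivity bimodule
\cite[Prop.~3.12]{RW}.
\end{description}

The inequalities in (F3) will come from the usual square root trick.

\begin{lemma}
\label{RootLem}
Let $V$ be a left $\PB$-module with a sesquilinear map $\SP{\cdot,\cdot}$
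into a complex vector space, such that $\SP{bx,y}=\SP{x,b^*y}$. For each
$b\in\PB$ and $x\in V$ there is $y\in V$ with
$\|b\|^2\SP{x,x}-\SP{bx,bx}=\SP{y,y}$.
\end{lemma}
\begin{proof}
Put $r=\|b\|$ and $f(t)=r-\sqrt{r^2-t}$ for $0\le t\le r^2$. As $f(0)=0$,
the Hermitian element $c=f(b^*b)$ lies in $\PB$ by (F1). It satisfies
$b^*b=2rc-c^2$, so $y=rx-cx$ has the required property.
\end{proof}

The following is \cite[Thm.~3.7]{BWideals}. The submodule $\fX_0$ in its
proof is not new; compare \cite{Ara} and \cite[Sect.~6]{BWcp}.

\begin{theorem}
The $C^*$-algebras $\cA$ and $\cB$ are strongly Morita equivalent if and
only if $\PA$ and $\PB$ are formally Morita equivalent. For unital
$C^*$-algebras, strong and formal Morita equivalence thus coincide.
\end{theorem}
\begin{proof}
Suppose there is a $(\PB$-$\PA)$-equivalence bimodule. States of $\cA$ and
$\cB$ restrict to positive functionals on $\PA$ and $\PB$, so its inner
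products are positive in the $C^*$-algebras. They span the dense ideals
$\PA$ and $\PB$. Lemma~\ref{RootLem}, applied to the bimodule and to its
conjugate, gives the two inequalities in (F3). Hence $\cA$ and $\cB$ are
strongly Morita equivalent.

Conversely, let $\fX$ be an imprimitivity bimodule. The two-sided ideal
$\SPA{\fX,\PB\fX}$ is dense in $\cA$, because its closure contains
\[
    \SPA{\fX,\cB\fX}\supseteq\SPA{\fX,\BSP{\fX,\fX}\,\fX}
    =\SPA{\fX,\fX}\SPA{\fX,\fX}.
\]
By (F1) it contains $\PA$, and so
\[
    \fX\PA\subseteq\fX\,\SPA{\fX,\PB\fX}
    =\BSP{\fX,\fX}\,\PB\fX\subseteq\PB\fX.
\]
By symmetry, $\fX_0:=\fX\PA=\PB\fX$. Now
$\SPA{\fX_0,\fX_0}=\PA\SPA{\fX,\fX}\PA$ is a dense ideal of $\cA$ contained
in $\PA$, so it equals $\PA$. Likewise $\BSP{\fX_0,\fX_0}=\PB$. Thus
$\fX_0$ is a $(\PB$-$\PA)$-bimodule satisfying (E1)--(E3) and (E5).

For $x_1,\dots,x_n\in\fX_0$, the elements $\SPA{x_i,x_j}$ generate a
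$C^*$-algebra $\mathcal D\subseteq\PA$. By (F2), we can write
$(\SPA{x_i,x_j})=S^*S$ with $S\in M_n(\mathcal D)$. The case $n=1$ shows
that $\SPA{x,x}\in\PA^+$ for $x\in\fX_0$. For any $^*$-representation $\pi$
of $\PA$, the sum in (\ref{PropP}) equals $\sum_k\SP{\psi_k,\psi_k}\ge0$,
where $\psi_k=\sum_j\pi(S_{kj})\phi_j$. This proves \textbf{P}. The other
half of (E4) and property \textbf{Q} follow by symmetry, so $\fX_0$ is an
equivalence bimodule.

Finally, a dense ideal of a unital $C^*$-algebra contains an invertible
element. In the unital case we therefore have $\PA=\cA$ and $\PB=\cB$.
\end{proof}

\begin{remark}
\rm The Rieffel correspondence follows from Section~\ref{MoritaSec} without
a detour through Pedersen ideals. The proof of Lemma~\ref{RootLem} works
with the whole $C^*$-algebra in place of its Pedersen ideal, and shows that
$\|\pi(b)\phi\|\le\|b\|\,\|\phi\|$ in every $^*$-representation. So closed
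$^*$-ideals are norm closed. The converse is the Gel'fand--Naimark theorem
for the quotient. In the proof of Theorem~\ref{MainTheo}, fullness was used
only to pass from (\ref{SecondId}) to (\ref{Sandwich}), and for a norm
closed $\cI$ the density of $\SPA{\fX,\fX}$ suffices for this step. Hence
that proof applies to imprimitivity bimodules as well.
\end{remark}

\begin{small}
\begin{thebibliography}{99}

\bibitem{Ami}
S.~A. Amitsur, \emph{Rings of quotients and Morita contexts},
J. Algebra \textbf{17} (1971), 273--298.

\bibitem{Ara}
P.~Ara, \emph{Morita equivalence and Pedersen ideals},
Proc. Amer. Math. Soc. \textbf{129} (2001), 1041--1049.

\bibitem{BoWa}
M.~Bordemann, S.~Waldmann, \emph{Formal GNS construction and states in
deformation quantization}, Commun. Math. Phys. \textbf{195} (1998),
549--583.

\bibitem{BWind}
H.~Bursztyn, S.~Waldmann, \emph{Algebraic Rieffel induction, formal Morita
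equivalence, and applications to deformation quantization},
J. Geom. Phys. \textbf{37} (2001), 307--364; arXiv:math/9912182.

\bibitem{BWideals}
H.~Bursztyn, S.~Waldmann, \emph{$^*$-Ideals and formal Morita equivalence
of $^*$-algebras}, Int. J. Math. \textbf{12} (2001), 555--577. Statement
numbers refer to arXiv:math/0005227.

\bibitem{BWcp}
H.~Bursztyn, S.~Waldmann, \emph{Completely positive inner products and
strong Morita equivalence}, Pacific J. Math. \textbf{222} (2005),
201--236; arXiv:math/0309402.

\bibitem{CZ}
Y.~C. Chung, Z.~Zhang, \emph{Morita equivalence for $SQ_p$ algebras},
arXiv:2612.25926.

\bibitem{CS}
J.~Cimpri\v c, Y.~Savchuk, \emph{Induced quadratic modules in
$*$-algebras}, arXiv:1201.1374.

\bibitem{JW}
S.~Jansen, S.~Waldmann, \emph{The $H$-covariant strong Picard groupoid},
J. Pure Appl. Algebra \textbf{205} (2006), 542--598; arXiv:math/0409130.

\bibitem{NW}
W.~K. Nicholson, J.~F. Watters, \emph{Normal radicals and normal classes of
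rings}, J. Algebra \textbf{59} (1979), 5--15.

\bibitem{Ped}
G.~K. Pedersen, \emph{$C^*$-Algebras and Their Automorphism Groups},
Academic Press, London, 1979.

\bibitem{RW}
I.~Raeburn, D.~P. Williams, \emph{Morita Equivalence and Continuous-Trace
$C^*$-Algebras}, Math. Surveys Monogr. \textbf{60}, Amer. Math. Soc.,
Providence, 1998.

\bibitem{Rief}
M.~A. Rieffel, \emph{Induced representations of $C^*$-algebras},
Adv. Math. \textbf{13} (1974), 176--257.

\end{thebibliography}
\end{small}

\end{document}
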